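\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\def\NN{\mathbb N}
\def\RR{\mathbb R}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}

\title{\bf A commutation identity for the rapid stabilization\\ of a degenerate parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gagnon, Lissy and Marx on the rapid stabilization of $\partial_tu=(x^\alpha u_x)_x$, $0<\alpha<1$, by a Dirichlet control at $x=1$. Their Fredholm transformation turns out to be $e^{\lambda V}$, where $V$ is a weighted integration operator whose commutator with the diffusion operator is the identity. It is therefore invertible, and one integration by parts shows that it adds the damping $\lambda$. We recover the existence and uniqueness of their kernel, the invertibility of their transformation and the decay under their feedback. The kernel is triangular and explicit, the non-resonance assumption disappears, and the constant in the decay estimate is at most $e^{4\sqrt\lambda}$.
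\end{abstract}

\section{Introduction}

Fix $\alpha\in(0,1)$ and consider the weakly degenerate equation
\begin{equation}\label{system}
\left\{\begin{aligned}
&\partial_tu=(x^\alpha\partial_xu)_x, && t>0,\ x\in(0,1),\\
&u(t,0)=0,\quad u(t,1)=U(t), && t>0,\\
&u(0,\cdot)=u_0\in L^2(0,1),
\end{aligned}\right.
\end{equation}
with control $U$. Given $\lambda>0$, we look for a feedback $U(t)=Ku(t)$ under which all solutions decay like $e^{-\lambda t}$. The backstepping method does this through an invertible change of unknown $v=Tu$ leading to the target system
\begin{equation}\label{target}
\partial_tv=(x^\alpha\partial_xv)_x-\lambda v,\qquad v(t,0)=v(t,1)=0.
\end{equation}

Gagnon, Lissy and Marx \cite{GLM} constructed such a $T$, of Fredholm type, for non-resonant $\lambda$. Following \cite{CL,CGM}, they use Bessel asymptotics and entire functions to show that a certain family is a Riesz basis, and they expand the kernel on that family. Invertibility then comes from the Fredholm alternative and a perturbation argument. Lissy and Moreno \cite{LM} treated a control at $x=0$ in the same way, and \cite{HL} gives an abstract version of the method. The closest recent work is that of Gagnon, Hayat, Marx, Xiang and Zhang \cite{GHMXZ}. In an abstract setting, it replaces the Riesz basis argument by the explicit inversion of an infinite Cauchy matrix, and it bounds $T^{\pm1}$ for well-chosen $\lambda$. It still needs non-resonance, gap conditions and estimates on infinite products. One can also stabilize parabolic equations by moving finitely many eigenvalues \cite{Tri}, but this gives neither the equivalence with \eqref{target} nor the feedback of \cite{GLM}.

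The proof below rests on one identity. Set
\begin{equation}\label{LV}
Lf=(x^\alpha f')',\qquad Vf(x)=\frac1{2-\alpha}\int_0^xy^{1-\alpha}f(y)\,dy .
\end{equation}
On functions vanishing at $0$, we have $LV-VL=I$. Hence $T=e^{\lambda V}$ satisfies $TL=(L-\lambda)T$, and its inverse is $e^{-\lambda V}$. This gives the stabilization without any knowledge of the eigenvalues or eigenfunctions. A second short computation, on $V^*$, shows that $e^{\lambda V}$ is exactly the transformation of \cite{GLM}.

The kernel of $e^{\lambda V}$ belongs to a known family. For $\alpha=0$ it is the kernel of Smyshlyaev and Krstic \cite{SK}. After a change of variable and of unknown, $L$ is a radial Laplacian in non-integer dimension, and the kernel has the form found by Vazquez and Krstic \cite{VK} on balls. Operators of this form, which shift the spectral parameter of a Bessel operator, go back to Sonine's integrals \cite{Watson} and to Vekua and Lowndes \cite{Vekua,Lowndes}. Krstic \cite{Krstic} recently used a Volterra transformation, inverted by reversing the rate, for a degenerate wave equation. Exponentiating a relation $LV-VL=I$ is also a classical device. Our contribution is to use this relation in place of any analysis of a kernel equation, and to identify the Fredholm kernel of \cite{GLM} with a Volterra one. We have not found either point in the literature.

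Section \ref{sec_main} fixes the setting and states the results. Section \ref{sec_prop} establishes the properties of $T$. Section \ref{sec_k} solves the kernel system of \cite{GLM}. Section \ref{sec_stab}, which relies only on Section \ref{sec_prop}, proves the stabilization.

\section{Preliminaries and main results}\label{sec_main}

\subsection{The degenerate operators $L$ and $A$}

We write $\<\cdot,\cdot\>$ and $\|\cdot\|$ for the inner product and norm of the real space $L^2=L^2(0,1)$, and we set
\[
\kappa=\frac{2-\alpha}2,\qquad \nu=\frac{1-\alpha}{2-\alpha},\qquad b(x)=x^{1-\alpha}.
\]
If $x^{\alpha/2}f'\in L^2$, then $f'\in L^1(0,1)$ because $\alpha<1$, so $f$ is absolutely continuous on $[0,1]$. The usual spaces for \eqref{system} can therefore be written as
\begin{align*}
X&=H^1_{\alpha,0}(0,1)=\{f\in AC[0,1]\ |\ x^{\alpha/2}f'\in L^2,\ f(0)=f(1)=0\},\\
D(L)&=\{f\in AC[0,1]\ |\ x^\alpha f'\in H^1(0,1),\ f(0)=0\},\\
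D(A)&=\{f\in D(L)\ |\ f(1)=0\}.
\end{align*}
The operator $A$ is the restriction of $L$ to $D(A)$. We use the norms $\|x^{\alpha/2}f'\|$ on $X$ and $\|Af\|$ on $D(A)$. It is classical \cite{CMV,Gueye} that $-A$ is self-adjoint and positive definite, with form domain $X$. In particular, the embeddings $D(A)\subset X\subset L^2$ are continuous and dense, and $A$ generates an analytic semigroup of contractions on $L^2$.

We have $Lb=0$ and $D(L)=D(A)\oplus\RR b$. The graph of $L$ is thus the sum of a closed subspace and a line, so \emph{$L$ is closed}. Direct integration gives $\ker L=\RR b$, and an integration by parts gives
\begin{equation}\label{trace}
\<b,A\varphi\>=\varphi'(1)-(1-\alpha)\int_0^1\varphi'=\varphi'(1),\qquad\varphi\in D(A).
\end{equation}

The spectrum is needed only to state and prove Theorem \ref{thm-wp}. Let
\begin{equation}\label{bessel}
J_\nu(z)=\sum_{m\ge0}\frac{(-1)^m}{m!\,\Gamma(m+\nu+1)}\Big(\frac z2\Big)^{2m+\nu},
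\end{equation}
and let $j_{\nu,n}\sim\pi n$ be its positive zeros \cite{Watson}. By \cite{Gueye}, the functions
\begin{equation}\label{phi}
\phi_n(x)=\frac{(2\kappa)^{1/2}}{J_\nu'(j_{\nu,n})}\,x^{(1-\alpha)/2}J_\nu(j_{\nu,n}x^\kappa),\qquad n\in\NN^*,
\end{equation}
form a Hilbert basis of $L^2$, and $A\phi_n=-\lambda_n\phi_n$ with $\lambda_n=(\kappa j_{\nu,n})^2$. Differentiating \eqref{phi} gives $\phi_n'(1)=\sqrt{2\kappa\lambda_n}\neq0$.

\subsection{The operators $T$, $K$ and $B$}\label{sec_TKB}

Let $\lambda>0$. The transformation and the feedback are
\begin{equation}\label{TK}
Tf(x)=f(x)-\int_0^1k(x,y)f(y)\,dy,\qquad Kf=\int_0^1k(1,y)f(y)\,dy .
\end{equation}
Throughout the paper, $k$ denotes the function that vanishes for $y>x$ and equals
\begin{equation}\label{k}
k(x,y)=-\frac\lambda\kappa\,y^{1-\alpha}\,\frac{I_1(z)}z,\qquad z=\frac1\kappa\sqrt{\lambda\,(x^{2-\alpha}-y^{2-\alpha})},
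\end{equation}
for $0\le y\le x\le1$. Here $2I_1(z)/z=\sum_{m\ge0}(z^2/4)^m/(m!\,(m+1)!)$, so $k$ is continuous on this closed triangle. In particular, $k\in L^2((0,1)^2)$ and $K$ is a continuous linear form on $L^2$.

In \cite{GLM}, the kernel is instead defined implicitly. It is the sum $\sum_n\psi_n(x)\phi_n(y)$, where the functions $\psi_n\in D(L)$ solve
\begin{equation}\label{kernel}
\left\{\begin{aligned}
&L\psi_n+(\lambda_n-\lambda)\psi_n=-\lambda\phi_n,\qquad n\in\NN^*,\\
&\textstyle\sum_{n\ge1}\phi_n'(1)\,\psi_n=0.
\end{aligned}\right.
\end{equation}
We understand the second line weakly: $\sum_n\phi_n'(1)\<\psi_n,\varphi\>=0$ for all $\varphi\in D(A)$. The solution is sought in \cite{GLM} in the form
\begin{equation}\label{xi}
\psi_n=\phi_n-c_n\widetilde\xi_n,\qquad
\widetilde\xi_n(x)=\frac{(2\kappa)^{1/2}}{J_\nu'(j_{\nu,n})}\,x^{(1-\alpha)/2}J_\nu\Big(\frac{\sqrt{\lambda_n-\lambda}}\kappa\,x^\kappa\Big).
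\end{equation}
For the finitely many $n$ with $\lambda_n<\lambda$, the square root is $i\sqrt{\lambda-\lambda_n}$ and powers take their principal value. For these $n$, both $c_n$ and $\widetilde\xi_n$ are complex, and their product is real.

The control operator $B\in D(A)'$ is $\varphi\mapsto-\varphi'(1)$. (It has the opposite sign in \cite{GLM}, which does not affect the identity $TB=B$.) Let $f,g\in L^2$ and $U\in\RR$. By \eqref{trace}, the equality $Af+BU=g$ in $D(A)'$ reads $\<f-Ub,A\varphi\>=\<g,\varphi\>$ for all $\varphi\in D(A)$. Since $A$ is self-adjoint, it holds if and only if $f\in D(L)$, $f(1)=U$ and $Lf=g$. As an operator in $L^2$, $A+BK$ is therefore the restriction of $L$ to
\[
D(A+BK)=\{f\in D(L)\ |\ f(1)=Kf\}.
\]
A \emph{solution} of \eqref{system} with $U=Ku$ is a function $u\in C([0,\infty);L^2)$ such that $u(0)=u_0$ and $\partial_tu=Au+BKu$ in $D(A)'$. Integrating in time, this is equivalent to
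\begin{equation}\label{mild}
\int_0^tu(\tau)\,d\tau\in D(A+BK),\qquad u(t)=u_0+(A+BK)\int_0^tu(\tau)\,d\tau,\qquad t\ge0.
\end{equation}

\subsection{Main results}

The following statements contain Theorems 1, 2 and 3 of \cite{GLM}, in the same order. The non-resonance assumption made there includes $\lambda\notin\{\lambda_n\}$. We keep only this part of it, and only to write \eqref{xi}, since $\widetilde\xi_n=0$ when $\lambda=\lambda_n$.

\begin{theorem}[Solution of \eqref{kernel}]\label{thm-wp}
For every $\lambda>0$, system \eqref{kernel} has exactly one solution $(\psi_n)$. The series in its second line converges in the norm of $X'$. The series $\sum_n\psi_n(x)\phi_n(y)$ converges in $L^2((0,1)^2)$ to the kernel \eqref{k}, and $\psi_n(1)=K\phi_n$.

If $\lambda\notin\{\lambda_n\}$, there is exactly one sequence $(c_n)$ for which \eqref{xi} solves \eqref{kernel}, namely
\begin{equation}\label{cn}
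c_n=\big(\sqrt{\lambda_n}\big)^\nu\big/\big(\sqrt{\lambda_n-\lambda}\big)^\nu .
\end{equation}
It satisfies $c_n-1=\mathcal O(n^{-2})$, so that $(c_n-1)\in\ell^2(\NN^*)$.
\end{theorem}

In particular, the operators \eqref{TK} are those of \cite{GLM} whenever the latter are defined.

\begin{theorem}[Continuity and invertibility of $T$]\label{thm-prop}
For every $\lambda>0$, we have $T=e^{\lambda V}$. This operator is continuous and invertible on $L^2$, and $\|T^{\pm1}\|\le e^{\sqrt\lambda/\kappa}$.
\end{theorem}

\begin{theorem}[Rapid stabilization of \eqref{system}]\label{thm-stab}
For every $\lambda>0$ and $u_0\in L^2$, system \eqref{system} with the feedback $U(t)=Ku(t)$ has a unique solution, and
\[
\|u(t)\|\le C(\lambda)\,e^{-\lambda t}\,\|u_0\|,\quad t\ge0,\qquad\text{where }C(\lambda)=e^{2\sqrt\lambda/\kappa}\le e^{4\sqrt\lambda}.
\]
\end{theorem}

\section{Properties of the transformation}\label{sec_prop}

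\subsection{Continuity and invertibility}

The operator $V$ of \eqref{LV} is bounded on $L^2$. Thus $(e^{\mu V})_{\mu\in\RR}$ is a group of bounded operators, and only its kernel remains to be computed.

\medskip\noindent\textbf{Proof of Theorem \ref{thm-prop}.}
Let $s(x)=x^{2-\alpha}/(4\kappa^2)$, so that $Vf(x)=\int_0^xs'(y)f(y)\,dy$. By Cauchy's formula for repeated integrals, $V^m$ has the kernel
\[
h_m(x,y)=\mathbf 1_{\{y\le x\}}\,s'(y)\,\frac{(s(x)-s(y))^{m-1}}{(m-1)!},\qquad m\ge1.
\]
In \eqref{k} we have $z^2/4=\lambda(s(x)-s(y))$. Hence $\sum_{m\ge1}\lambda^mh_m/m!=-k$, with uniform convergence. This proves that $T=e^{\lambda V}$, and so $T^{-1}=e^{-\lambda V}$.

We turn to the bound. We have $\int_0^1h_m\,dy\le s(1)^m/m!$. Since $s'(y)\le s'(x)$ for $y\le x$, we also have $\int_0^1h_m\,dx\le s(1)^m/m!$. Schur's test gives $\|V^m\|\le s(1)^m/m!$, whence
\[
\|e^{\pm\lambda V}\|\le\sum_{m\ge0}\frac{(\lambda s(1))^m}{(m!)^2}\le\Big(\sum_{m\ge0}\frac{(\lambda s(1))^{m/2}}{m!}\Big)^2=e^{\sqrt\lambda/\kappa}.
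\]
\cqfd

\subsection{Operator equalities}

\begin{lemma}\label{comm}
If $f\in D(L)$, then $Vf\in D(L)$ and $LVf-VLf=f$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{comm}.}
The function $xf'=x^{1-\alpha}(x^\alpha f')$ is bounded, so $xf\in H^1(0,1)$. Since $(2-\alpha)\,x^\alpha(Vf)'=xf$, we get $Vf\in D(L)$ and
\[
(2-\alpha)\,LVf=xf'+f.
\]
The functions $y^{1-\alpha}$ and $y^\alpha f'$ are absolutely continuous on $[0,1]$, and $f(0)=0$. Integrating by parts, we find
\[
(2-\alpha)\,VLf=\int_0^xy^{1-\alpha}(y^\alpha f')'\,dy=xf'-(1-\alpha)f.
\]
The difference of the two right-hand sides is $(2-\alpha)f$.
\cqfd

\begin{proposition}\label{shift}
For every $\mu\in\RR$, the operator $e^{\mu V}$ maps $D(L)$ onto itself, and
\begin{equation}\label{weyl}
Le^{\mu V}f=e^{\mu V}(L+\mu)f,\qquad f\in D(L).
\end{equation}
Moreover, $T$ maps $D(A+BK)$ onto $D(A)$, and $T(A+BK)=(A-\lambda)T$ on $D(A+BK)$.
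\end{proposition}

\noindent\textbf{Proof of Proposition \ref{shift}.}
Let $f\in D(L)$. By Lemma \ref{comm} and induction, $V^mf\in D(L)$ and $LV^mf=V^mLf+mV^{m-1}f$. The partial sums $S_N=\sum_{m\le N}\mu^mV^m/m!$ therefore satisfy
\[
LS_Nf=S_NLf+\mu S_{N-1}f.
\]
Let $N\to\infty$. As $L$ is closed, we obtain $e^{\mu V}f\in D(L)$ and \eqref{weyl}. The inverse $e^{-\mu V}$ also preserves $D(L)$, which gives surjectivity.

For $f\in D(L)$, both sides of the first equality in \eqref{TK} are continuous on $[0,1]$, so $(Tf)(1)=f(1)-Kf$. Thus $Tf\in D(A)$ if and only if $f\in D(A+BK)$. The last identity is \eqref{weyl} with $\mu=\lambda$.
\cqfd

The next statement is used only for Theorem \ref{thm-wp}. Set $D_0=\{w\in D(A)\ |\ w'(1)=0\}$, with the norm of $D(A)$.

\begin{proposition}\label{adj}
For every $\mu\in\RR$, the operator $e^{\mu V^*}-I$ is continuous from $X$ to $D_0$. Consequently, $T^*$ is an automorphism of $X$ and of $D(A)$. By duality, $T$ extends to an automorphism of $X'$ and of $D(A)'$, and $TB=B$.
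\end{proposition}

\noindent\textbf{Proof of Proposition \ref{adj}.}
Let $\varphi\in X$ and $w=V^*\varphi$, that is, $(2-\alpha)\,w(y)=y^{1-\alpha}\int_y^1\varphi$. Then $w$ is absolutely continuous, $w(0)=w(1)=0$, and
\[
(2-\alpha)\,y^\alpha w'(y)=(1-\alpha)\int_y^1\varphi-y\varphi(y).
\]
The right-hand side vanishes at $y=1$. Since $|y\varphi'|\le y^{\alpha/2}|\varphi'|$, it lies in $H^1(0,1)$, with norm at most $C\|\varphi\|_X$. Hence $V^*$ is continuous from $X$ to $D_0$, and in particular from $X$ to $X$. The first claim now follows from
\[
e^{\mu V^*}-I=V^*\sum_{m\ge1}\frac{\mu^m}{m!}(V^*)^{m-1},
\]
where the series converges in $\mathcal L(X)$. Taking $\mu=\pm\lambda$ shows that $T^*$ and its inverse are continuous on $X$ and on $D(A)$. Finally, $(T^*\varphi)'(1)=\varphi'(1)$ for $\varphi\in D(A)$, which is the identity $TB=B$.
\cqfd

\section{Existence and uniqueness of $k$}\label{sec_k}

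We now prove Theorem \ref{thm-wp}. By \eqref{weyl}, $L-\mu=e^{\mu V}Le^{-\mu V}$ on $D(L)$. Since $\ker L=\RR b$, this gives
\begin{equation}\label{line}
\ker(L-\mu)=\RR\,e^{\mu V}b,\qquad\mu\in\RR.
\end{equation}
Also by \eqref{weyl}, $LT\phi_n=(\lambda-\lambda_n)T\phi_n$. So the nonzero function $T\phi_n$ spans $\ker(L+\lambda_n-\lambda)$.

\subsection{Existence}

Define
\[
\psi_n=\phi_n-T\phi_n=\int_0^1k(\cdot,y)\phi_n(y)\,dy\in D(L).
\]
Then $\psi_n(1)=K\phi_n$, and $k=\sum_n\psi_n(x)\phi_n(y)$ in $L^2((0,1)^2)$ by Parseval's identity. The first line of \eqref{kernel} holds because $(L+\lambda_n-\lambda)T\phi_n=0$ and $L\phi_n=-\lambda_n\phi_n$.

For the second line, let $\varphi\in X$ and $w=(I-T^*)\varphi$, so that $\<\psi_n,\varphi\>=\<\phi_n,w\>$. By Proposition \ref{adj}, $w\in D_0$ and $\|Aw\|\le C\|\varphi\|_X$. Let $P_N$ be the orthogonal projection onto the span of $\phi_1,\dots,\phi_N$; it commutes with $A$. Using $w'(1)=0$ and then \eqref{trace}, we get
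\[
\sum_{n\le N}\phi_n'(1)\<\psi_n,\varphi\>=(P_Nw)'(1)=(P_Nw-w)'(1)=\<P_Nb-b,Aw\>.
\]
Therefore $\big\|\sum_{n\le N}\phi_n'(1)\psi_n\big\|_{X'}\le C\|P_Nb-b\|$, which tends to $0$.

\subsection{Uniqueness}

Let $(\widehat\psi_n)$ be another solution of \eqref{kernel}. Then $\widehat\psi_n-\psi_n\in\ker(L+\lambda_n-\lambda)$, so $\widehat\psi_n-\psi_n=e_nT\phi_n$ for some scalar $e_n$. Subtracting the second lines of \eqref{kernel} gives
\[
\sum_{n\ge1}e_n\,\phi_n'(1)\,\<\phi_n,T^*\varphi\>=0,\qquad\varphi\in D(A).
\]
By Proposition \ref{adj}, we may take $\varphi=(T^*)^{-1}\phi_m$. This yields $e_m\phi_m'(1)=0$, hence $e_m=0$ for every $m$. The argument applies equally to complex-valued solutions.

\subsection{The coefficients $c_n$}

The function $b$ is a multiple of $s^\nu$, and $V(s^p)=s^{p+1}/(p+1)$ for $p\ge0$. Hence
\[
V^mb=\frac{\Gamma(\nu+1)}{\Gamma(m+\nu+1)}\,s^m\,b .
\]
Compare this with \eqref{bessel}, using $\kappa\nu=(1-\alpha)/2$ and $x^{2\kappa}=4\kappa^2s(x)$. For $\rho\in(0,\infty)\cup i(0,\infty)$, we obtain
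\[
x^{(1-\alpha)/2}J_\nu\Big(\frac\rho\kappa\,x^\kappa\Big)=\frac{\rho^\nu}{(2\kappa)^\nu\,\Gamma(\nu+1)}\,\big(e^{-\rho^2V}b\big)(x).
\]
Assume that $\lambda\notin\{\lambda_n\}$. Then \eqref{phi} and \eqref{xi} become
\[
\phi_n=a_n\big(\sqrt{\lambda_n}\big)^\nu e^{-\lambda_nV}b,\qquad
\widetilde\xi_n=a_n\big(\sqrt{\lambda_n-\lambda}\big)^\nu e^{(\lambda-\lambda_n)V}b,
\]
with the same constant $a_n\ne0$. Applying $T=e^{\lambda V}$ to the first equality gives $T\phi_n=c_n\widetilde\xi_n$, with $c_n$ as in \eqref{cn}. The unique solution of \eqref{kernel} thus has the form \eqref{xi}, and $c_n$ is unique because $\widetilde\xi_n\neq0$. For large $n$, we have $c_n=(1-\lambda/\lambda_n)^{-\nu/2}=1+\mathcal O(n^{-2})$. Theorem \ref{thm-wp} is proved.
\cqfd

\begin{remark}\rm
Within the class considered in \cite{GLM}, the meaning given to the series in \eqref{kernel} is immaterial. Indeed, let $\widehat\psi_n=\phi_n-\widehat c_n\widetilde\xi_n$ with $(\widehat c_n-1)\in\ell^2$. Then $\widehat\psi_n-\psi_n=e_nT\phi_n$ with $(e_n)\in\ell^2$. Since $\phi_n'(1)^2=2\kappa\lambda_n$, the series $\sum_ne_n\phi_n'(1)\phi_n$ converges in $X'$. By Proposition \ref{adj}, so does $\sum_n\phi_n'(1)\widehat\psi_n$. Its vanishing can then be tested on any family spanning a dense subspace of $X$, such as the $\phi_m$.
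\end{remark}

\section{Proof of Theorem \ref{thm-stab}}\label{sec_stab}

By Theorem \ref{thm-prop} and Proposition \ref{shift}, we have $A+BK=T^{-1}(A-\lambda)T$, with equality of domains. Hence $A+BK$ generates the strongly continuous semigroup $e^{-\lambda t}\,T^{-1}e^{tA}T$. For the generator of such a semigroup, the orbit of $u_0$ is the only continuous solution of \eqref{mild} \cite[Proposition II.6.4]{EN}. The closed-loop system therefore has the unique solution
\[
u(t)=e^{-\lambda t}\,T^{-1}e^{tA}\,Tu_0 .
\]
Since $e^{tA}$ is a contraction,
\[
\|u(t)\|\le\|T^{-1}\|\,\|T\|\,e^{-\lambda t}\|u_0\|\le e^{2\sqrt\lambda/\kappa}\,e^{-\lambda t}\|u_0\|,
\]
and $2/\kappa\le4$ because $\kappa>1/2$. Finally, $e^{tA}$ is analytic. So for $t>0$ the function $u$ is differentiable in $L^2$ and takes values in $D(A+BK)$, and the boundary conditions of \eqref{system} hold pointwise.
\cqfd

\section{Conclusion and open problems}

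The backstepping transformations for \eqref{system} belong to the group generated by a single integration operator. This explains their invertibility. It also shows that the resonances excluded in \cite{GLM} are an artefact of the spectral construction.

Bounds of the form $e^{C\sqrt\lambda}$ are the input of the iteration by which Coron and Nguyen \cite{CN} obtain finite-time stabilization; see also \cite{GHMXZ}. Theorems \ref{thm-prop} and \ref{thm-stab} provide such bounds for all $\lambda>0$, uniformly in $\alpha\in(0,1)$. We have not carried out that iteration here.

Lemma \ref{comm} uses the condition $f(0)=0$ and the homogeneity of $x^\alpha$. As it stands, it does not cover a strong degeneracy, a control at $x=0$, or a general coefficient. It would be interesting to know for which boundary control systems one can find a bounded $V$ with $LV-VL=I$, and whether it can be written down without spectral data.

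\end{document}
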